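\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\widehat h}
\newcommand{\kA}{\mathsf{A}}
\newcommand{\kB}{\mathsf{B}}
\newcommand{\kL}{\mathsf{L}}
\newcommand{\kO}{\mathsf{O}}
\newcommand{\kR}{\mathsf{R}}
\newcommand{\kS}{\mathsf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
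\DeclareMathOperator{\tr}{tr}

\title{Rank $N$ Vafa-Witten invariants, monodromy and modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the refined Vafa-Witten invariants of del Pezzo surfaces twined by an arbitrary element $w$ of the Weyl group, for every rank $N$ and every $w$-invariant polarization. They count semi-stable sheaves on any del Pezzo surface over a finite field, and for $w=1$ they reduce to the usual invariants. We prove that:
i) their generating functions are explicit theta transforms of the untwined ones;
ii) these functions have completions which are Jacobi forms for a group $\Gamma_0(M)$ independent of $N$;
iii) for coprime charges they give the character of the monodromy action on the cohomology of the moduli spaces.
\end{abstract}

\section{Introduction}

The partition function of Vafa-Witten (VW) theory on a surface $S$ encodes the cohomology of moduli spaces of semi-stable sheaves on $S$, and S-duality predicts how it transforms under the modular group \cite{VW}. If $b_2^+(S)=1$, the holomorphic generating function $h_{N,\mu}$ of rank $N$ invariants is only mock modular. The partition function is then built from a non-holomorphic completion $\hh_{N,\mu}$.

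For del Pezzo surfaces both objects are by now rather explicit. Mozgovoy counted the sheaves which are semi-stable along a ruling \cite{Moz}, and Manschot deduced a formula for $\PP^2$ in all ranks \cite{Man}. An equation for the completion was obtained from string dualities in \cite{AMP}. Alexandrov solved it for Hirzebruch and del Pezzo surfaces in the canonical chamber \cite{A1}. In \cite{A2}, which is our starting point, he found $h_{N,\mu}$ and $\hh_{N,\mu}$ for $\PP^2$ and proposed formulae for a two-parameter family of polarizations on the other surfaces. More recently, completions of the relevant Appell functions were constructed in \cite{CM}, while \cite{AC} simplified the equation of \cite{AMP} and described how the completions for Hirzebruch surfaces vary with the polarization.

These works determine only the dimensions of the cohomology groups. However, del Pezzo surfaces come in families whose monodromy on $\Lambda=H^2(S,\Z)$ is a Weyl group $W$ of type $E_m$, and the monodromy also acts on the cohomology of the moduli spaces. Replacing dimensions by traces leads to \emph{twined} VW invariants. In arithmetic terms, one counts sheaves on a del Pezzo surface over a finite field on which Frobenius acts by $w\in W$. The results above cover the case $w=1$.

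For general $w$ their common method is not available. It starts from the fiber of a ruling, which is a null vector in $\Lambda$. The lattice of $\PP^2$ has no such vector, and in \cite{A2} it is created by a blow-up. But now the ruling has to be invariant under $w$. A del Pezzo surface of degree at most three and Picard rank one is not birational over its ground field to any conic bundle \cite{Isk}, so no blow-up provides one.

In this paper we solve the problem for all del Pezzo surfaces, all $w$, all ranks and all polarizations. Theorem \ref{th-twine} expresses the twined generating function as a finite sum of untwined ones multiplied by explicit theta constants. Theorem \ref{th-mod} shows that its completion is a vector valued Jacobi form, of a level which depends on $w$ but not on $N$. Corollary \ref{cor-mon} gives the monodromy characters. To our knowledge these results are new for $w\ne 1$ and $N>1$.

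Instead of a ruling we use the anticanonical elliptic fibration, which is invariant under the whole of $W$. Fourier-Mukai transforms along its fibers, together with wall-crossing and the blow-up formula, reduce the problem to rank one. There it becomes the identity between two realizations of level one affine modules studied by Kac and Peterson \cite{KP}. The relation between sheaves on elliptic surfaces and Hilbert schemes goes back to \cite{Br,Y2}, and \cite{Y2} applies it to del Pezzo surfaces. The role of the affine $E_8$ algebra in VW theory was emphasized in \cite{MNVW}, and Lie algebra actions on the homology of related moduli spaces were constructed in \cite{Nak,Y3}.

Section \ref{sec-def} defines the generating functions and states the theorems. Section \ref{sec-split} establishes what we need for $w=1$. The theorems are proved in section \ref{sec-ell} and applied to monodromy in section \ref{sec-mon}, and section \ref{sec-concl} concludes. Three appendices treat the theta identity, the kernels of indefinite theta series, and wall-crossing over finite fields.

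\section{Twined generating functions}
\label{sec-def}

We write $\e(t)=e^{2\pi\I t}$, $q=\e(\tau)$, $\tau_2={\rm Im}\,\tau$ and $y=\e(z)$.

\subsection{Invariants over a finite field}

Let $\Bbbk$ be a finite field with $y^2$ elements, $y>1$, and $S$ a del Pezzo surface over $\Bbbk$ with canonical class $K$. The lattice $\Lambda=\Pic(S_{\bar\Bbbk})$ is unimodular of signature $(1,b-1)$. Its isometries fixing $K$ form the Weyl group $W$ of the root system $\{\alpha: \alpha^2=-2,\ K\cdot\alpha=0\}$. Frobenius acts by some $w\in W$, and $\Pic(S)$ is the invariant lattice $\Lambda^w$, whose rank we denote by $b_w$. The orthogonal complement $Q$ of $\Lambda^w$ in $\Lambda$ is negative definite. We write $\nu=\nu_\parallel+\nu_\perp$ for the components of $\nu\in\Lambda$ along $\Lambda^w$ and $Q$. The surface is \emph{split} if $w=1$.

We will also use blow-ups of $S$ at rational points. They add invariant classes to $\Lambda$ and do not change $Q$. A \emph{polarization} is a class $J\in\Lambda^w\otimes\mathbb{Q}$ with $K\cdot J<0$ which is ample, or is the pull-back of an ample class under such blow-ups.

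The charge of a sheaf is $\gamma=(N,\mu,s)=({\rm rk},c_1,{\rm ch}_2)$, and its discriminant is $\Delta=\frac{\mu^2}{2N^2}-\frac sN$. The Euler form satisfies
\begin{equation}
\chi(\gamma,\gamma)=N^2(1-2\Delta),\qquad
\langle\gamma_1,\gamma_2\rangle:=\chi(\gamma_1,\gamma_2)-\chi(\gamma_2,\gamma_1)=K\cdot(N_2\mu_1-N_1\mu_2).
\end{equation}
For $\mu\in\Lambda^w$, the stack invariants and their generating function are
\begin{equation}
I_J(\gamma)=y^{\chi(\gamma,\gamma)}\sum_F\frac1{|\Aut F|}\,,\qquad
H^S_{N,\mu,J}=\sum_s I_J(\gamma)\,q^{N\left(\Delta-\frac{b+2}{24}\right)},
\label{defH}
\end{equation}
where $F$ runs over the slope semi-stable torsion free sheaves on $S$ of charge $\gamma$. The series depends only on $\mu$ modulo $N\Lambda^w$. In rank one, G\"ottsche's count of points on Hilbert schemes \cite{G1} gives
\begin{equation}
H^S_{1}=\frac{\eta(\tau)}{\vartheta(\tau,2z)\,\eta_w(\tau)}\,,\qquad
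\eta_w=q^{\frac b{24}}\prod_{n\ge1}\det(1-q^nw|\Lambda),
\label{H1}
\end{equation}
with $\vartheta(\tau,2z)=q^{1/8}(y-y^{-1})\prod_{n\ge1}(1-q^n)(1-y^2q^n)(1-y^{-2}q^n)$.

\subsection{Wall-crossing and blow-up}

For a sequence $\vec N=(N_1,\dots,N_n)$ of positive integers with sum $N$, define a quadratic space and a vector $p$ in it by
\begin{equation}
\begin{gathered}
V_{\vec N}=\Bigl\{x\in\Lambda_{\mathbb R}^n:\ \sum_i N_ix_i=0\Bigr\},\qquad (x,x')=-\sum_i N_i\,x_i\cdot x'_i,\\
p_i=\Bigl(\sum_{j<i}N_j-\sum_{j>i}N_j\Bigr)K .
\end{gathered}
\end{equation}
A decomposition $\gamma=\sum\gamma_i$ gives the vector $x_i=\mu_i/N_i-\mu/N$, and then
$N\Delta=\sum N_i\Delta_i+\frac12(x,x)$ and $\sum_{i<j}\langle\gamma_i,\gamma_j\rangle=(p,x)$.

A \emph{kernel} $\kA$ is a collection of bounded functions on all $V_{\vec N}$, equal to $1$ for $n=1$. It acts on a family $H=(H_{N,\mu})$ by
\begin{equation}
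\kA[H]_{N,\mu}=\sum_{\vec N}\ \sum_{\mu_i\in\Lambda^w,\ \sum\mu_i=\mu}\kA(x)\,q^{\frac12(x,x)}\,y^{(p,x)}\prod_{i=1}^nH_{N_i,\mu_i}.
\label{action}
\end{equation}
Cutting $\vec N$ into consecutive blocks splits $V_{\vec N}$ orthogonally into the space attached to the block sums and the spaces attached to the blocks. We write $x=x^{(0)}+\sum_jx^{(j)}$ for this splitting, under which $p$ goes to the vectors $p$ of the summands. Hence, for absolutely convergent sums (cf.\ \cite{AC}),
\begin{equation}
\kA[\kB[H]]=(\kA\circ\kB)[H],\qquad (\kA\circ\kB)(x)=\sum_{\rm cuts}\kA(x^{(0)})\prod_j\kB(x^{(j)}).
\label{compos}
\end{equation}
Kernels form a group under $\circ$, whose unit vanishes for $n>1$.

Put $\alpha_k(x)=x_k-x_{k+1}$ and $\omega_k(x)=\sum_{i\le k}N_ix_i$. Denoting indicator functions by $\one[\,\cdot\,]$, we define
\begin{equation}
\begin{gathered}
\kO_J=\prod_{k=1}^{n-1}\one[J\cdot\alpha_k>0],\qquad
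\kL_J=\prod_{k=1}^{n-1}\bigl(-\one[J\cdot\omega_k>0]\bigr),\\
\kS_{J',J}=\kL_{J'}\circ\kO_J=\prod_{k=1}^{n-1}\bigl(\one[J\cdot\alpha_k>0]-\one[J'\cdot\omega_k>0]\bigr).
\end{gathered}
\end{equation}
The wall-crossing and blow-up formulae \cite{Y1,Joyce,Moz} read
\begin{align}
H^S_{J'}&=\kS_{J',J}[H^S_J],\label{wc}\\
H^{\check S}_{N,\mu+\ell E,J}&=B_{N,\ell}\,H^S_{N,\mu,J},\qquad
B_{N,\ell}=\eta^{-N}\!\!\sum_{k\in\Z^N,\ \sum k_a=\ell}\!\!q^{\frac12\sum k_a^2-\frac{\ell^2}{2N}}\,y^{\sum(2a-N-1)k_a}.\label{bl}
\end{align}
Here $\check S$ is the blow-up of $S$ at a rational point, $E$ is the exceptional curve, and $J$ is pulled back from $S$. Appendix \ref{ap-wc} explains why neither formula requires $S$ to be split. Note that $B_{N,\ell}=B_{N,-\ell}=B_{N,\ell+N}$. For $0\le\ell\le N$, the series $\eta^NB_{N,\ell}$ starts with $q^{\ell(N-\ell)/2N}$ times a Laurent polynomial in $y$ with positive coefficients.

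The generating function of rational VW invariants is the logarithm at fixed slope,
\begin{equation}
h^S_J=\mathsf{Log}_J[H^S_J],\qquad \mathsf{Log}_J(x)=\frac{(-1)^{n-1}}n\prod_{i=1}^n\one[J\cdot x_i=0].
\label{log}
\end{equation}

\subsection{The twining formula}

We denote by $H^0_{N,\nu,J}$ and $h^0_{N,\nu,J}$, $\nu\in\Lambda$, the generating functions of the split form of $S$. As shown in section \ref{sec-split}, they are meromorphic functions of $(\tau,z)$ which do not depend on the field, and they agree with the generating functions of the complex surface. In particular, for generic or canonical $J$, $h^0$ is the function studied in \cite{A2}.

The twined functions depend on a vector $\xi\in Q\otimes\mathbb Q$ such that
\begin{equation}
\sum_{v\in c}\e(\xi\cdot v)\,q^{-v^2/2}=\delta_{c,0}\,\frac{\eta^b}{\eta_w}\qquad\text{for all } c\in Q^*/Q.
\label{xi}
\end{equation}
Such a vector always exists and is constructed in appendix \ref{ap-xi}. For instance, if $w$ is a Coxeter element of an irreducible root system spanning $Q$, one can take the Weyl vector divided by the Coxeter number.

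\begin{theorem}\label{th-twine}
Let $S$ be any del Pezzo surface over a finite field, $J$ a polarization and $\xi$ a solution of \eqref{xi}. For all $N\ge1$ and $\mu\in\Lambda^w$,
\begin{equation}
\boxed{\;H^S_{N,\mu,J}=\sum_{v\in Q}\e(\xi\cdot v)\,q^{-\frac{v^2}{2N}}\,H^0_{N,\mu+v,J}\;}
\label{main}
\end{equation}
If a coset $c\in\Lambda/Q$ contains no invariant class, then $\sum_{\nu\in c}\e(\xi\cdot\nu)q^{-\nu_\perp^2/2N}H^0_{N,\nu,J}=0$. Both statements remain true with $H$ replaced by $h$.
\end{theorem}

Since $H^0_{N,\nu,J}$ depends only on $\nu$ modulo $N\Lambda$, the right-hand side of \eqref{main} is a finite sum over $Q/NQ$ with theta constants as coefficients. It is fully explicit: on a blow-up of $\PP^2$, one obtains $H^0_J$ by applying \eqref{bl} and \eqref{wc} to the closed formula of \cite{Man}. From now on we regard $H^S$ and $h^S$ as the meromorphic functions of $(\tau,z)$ defined by \eqref{main}.

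\subsection{Modular completion}

Let $V^J_{\vec N}\subset V_{\vec N}$ be the negative definite subspace where all $x_i$ are proportional to $J$, and let $\beta={\rm Im}\,z/\tau_2$. If a kernel depends only on the products $J\cdot x_i$, we smooth it by
\begin{equation}
\widehat\kA(x)=(2\tau_2)^{\frac{n-1}2}\int_{V^J_{\vec N}}\kA(x+\beta p+u)\,e^{2\pi\tau_2(u,u)}\,{\rm d}u .
\label{smooth}
\end{equation}
This is the usual replacement of products of signs by generalized error functions \cite{ABMP}. Following the pattern of \cite{AMP,A2}, we define the completion as
\begin{equation}
\hh^S_J=\kR_J[H^S_J],\qquad \kR_J=\widehat\kL_J\circ\kO_J .
\label{compl}
\end{equation}
It differs from $h^S_{N,\mu,J}$ by a polynomial in the generating functions of lower ranks, whose coefficients are theta series built from error functions of rank at most $N-1$. In appendix \ref{ap-ker} we show that these series converge. We also check there that for $J=-K$ the limit of $\kR_J$ at $\tau_2\to\infty$ gives back $h^S_J$.

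\begin{theorem}\label{th-mod}
Let $M$ be the smallest positive integer with $M\xi\in Q$. Then
\begin{equation}
\boxed{\;\hh^S_{N,\mu,J}=\sum_{v\in Q}\e(\xi\cdot v)\,q^{-\frac{v^2}{2N}}\,\hh^0_{N,\mu+v,J}\;}
\label{mainhat}
\end{equation}
and these functions, labelled by $\mu\in\Lambda^w/N\Lambda^w$, transform as a vector valued Jacobi form for $\Gamma_0(M)$ of weight $-b_w/2$ and index
$m_N=-\frac16K^2(N^3-N)-2N$.
\end{theorem}

The multiplier system is given by \eqref{FT}, \eqref{FS} and \eqref{G0}. For $w=1$ one has $M=1$, and the weight and index are those of \cite{AMP,A2}.

\section{Split surfaces and the Cremona transformation}
\label{sec-split}

The modularity of $\hh^0$ is the prediction of \cite{AMP} on which \cite{A1,A2} are based. We need it with the exact multiplier system and for all $J$, so we include a proof that assumes no duality. The idea of combining wall-crossing with the blow-up formula to fix unknown functions comes from G\"ottsche's work on Donaldson invariants \cite{G2}.

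\begin{prop}\label{prop-split}
For split del Pezzo surfaces and their blow-ups at rational points, the coefficients of $H^0_{N,\mu,J}$ are rational functions of $y$, regular for $y>1$ and independent of the field. The series is the expansion of a meromorphic function of $(\tau,z)$, and
\begin{equation}
\begin{split}
\hh^0_{N,\mu,J}(\tau+1,z)&=\e\bigl(-\tfrac{N-1}{2N}\mu^2-\tfrac{N(b+2)}{24}\bigr)\,\hh^0_{N,\mu,J}(\tau,z),\\
\hh^0_{N,\mu,J}(\tau,z+\tau)&=\e\bigl(-m_N(\tau+2z)\bigr)\,\hh^0_{N,\mu,J}(\tau,z),\\
\hh^0_{N,\mu,J}\bigl(-\tfrac1\tau,\tfrac z\tau\bigr)&=\frac{\I(-1)^{N-1}}{(-\I N\tau)^{b/2}}\,\e\bigl(\tfrac{m_Nz^2}\tau\bigr)\sum_{\nu\in\Lambda/N\Lambda}\e\bigl(-\tfrac{\mu\cdot\nu}N\bigr)\,\hh^0_{N,\nu,J}(\tau,z).
\end{split}
\label{law}
\end{equation}
\end{prop}

\subsection{A recursion for $\PP^2$}

Let $Y$ be the blow-up of $\PP^2$ at three non-collinear rational points, with line class $D$ and exceptional classes $E_i$. It has a second contraction to $\PP^2$, with
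\[
D'=2D-E_1-E_2-E_3,\qquad E'_i=D-E_j-E_k .
\]
By \eqref{wc}, the difference $C_\nu=H^Y_{N,\nu,D'}-H^Y_{N,\nu,D}$ is a polynomial in the functions $H^Y_{N',\nu',D}$ with $N'<N$. Its coefficients are holomorphic theta series, which converge by appendix \ref{ap-ker}. Each of the two terms of $C_\nu$ can also be computed from \eqref{bl}. With $B_\ell=B_{N,\ell}$ and $G_\ell=H^{\PP^2}_{N,\ell D}$, we find
\begin{equation}
C_{\ell E_1}=B_0B_\ell\,(B_\ell G_\ell-B_0G_0),\qquad
C_{D-2E_1}=B_1^3G_0-B_0^2B_2G_1 .
\label{system}
\end{equation}
Eliminating $G_1$ gives
\begin{equation}
(B_1^4-B_0^3B_2)\,G_0=B_1\,C_{D-2E_1}+\frac{B_0B_2}{B_1}\,C_{E_1}.
\end{equation}
For $N\ge2$, up to the common factor $\eta^{-4N}$, the series $B_1^4$ and $B_0^3B_2$ start with $q^{2(N-1)/N}$ and $q^{(N-2)/N}$. These powers differ, so \eqref{system} determines all $G_\ell$ from lower ranks.

On a blow-up of $\PP^2$, the functions $H^0_J$ then follow from \eqref{bl} and \eqref{wc}. For $\PP^1\times\PP^1$ one blows up a point and divides by $B_{N,0}$. We only ever divide by holomorphic series whose leading coefficient does not vanish for $y>1$. This proves the rationality and meromorphy statements. Since \eqref{H1}, \eqref{wc} and \eqref{bl} also hold for virtual Poincar\'e polynomials over $\mathbb C$ \cite{G1,Moz}, the same recursion identifies $H^0$ with the generating function of the complex surface.

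\subsection{The transformation law}

Let $L$ be an even lattice of rank $r$ with $r_-$ negative directions, and $p\in L$. We say that functions $\phi_\lambda(\tau,z)$, $\lambda\in L^*/L$, are \emph{of type} $(L,p)$ if
\begin{equation}
\begin{gathered}
\phi_\lambda(\tau+1,z)=\e\bigl(\tfrac12(\lambda,\lambda)\bigr)\phi_\lambda,\qquad
\phi_\lambda(\tau,z+\tau)=\e\bigl(-\tfrac12(p,p)(\tau+2z)\bigr)\phi_\lambda,\\
\phi_\lambda\bigl(-\tfrac1\tau,\tfrac z\tau\bigr)=\frac{\I^{r_-}(-\I\tau)^{r/2}}{|L^*/L|^{1/2}}\,\e\Bigl(\frac{(p,p)z^2}{2\tau}\Bigr)\sum_{\lambda'}\e\bigl(-(\lambda,\lambda')\bigr)\phi_{\lambda'} .
\end{gathered}
\label{type}
\end{equation}
Products of such functions have the type of the direct sum. If $L'\subset L$ has finite index and $\phi$ is of type $(L',p)$, then $\sum_{\lambda'\in(\lambda+L)/L'}\phi_{\lambda'}$ is of type $(L,p)$, by orthogonality of characters.

Let $L_{\vec N}=V_{\vec N}\cap\Lambda^n$, equipped with its vector $p$, and write $L_N$ for $\vec N=(1,\dots,1)$. The lattice $L_N$ is even, with $r=(N-1)b$, $r_-=N-1$ and $\frac12(p,p)=m_N+2N$. Its discriminant group is $\Lambda/N\Lambda$, with bilinear form $-\frac{N-1}N\mu\cdot\nu$. Using the transformations of \eqref{H1}, we see that \eqref{law} says exactly that $\hh^0_{N,\mu,J}/(H^0_1)^N$ is of type $L_N$. We need two facts about this property.

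First, the completions satisfy the blow-up formula \eqref{bl}. Indeed, $\kR_J$ does not depend on the components of $\mu_i$ along $E$, and the sum over these components assembles $\prod_iB_{N_i,\ell_i}$ into $B_{N,\ell}$, as observed in \cite{A2}. A blow-up adds the root lattice $A_{N-1}$ to $L_N$, and $\eta^NB_{N,\ell}$ is the theta series of $A_{N-1}$. Thus, if each law in \eqref{law} is written as $\hh|g=\hh$, the defect $\hh|g-\hh$ satisfies \eqref{bl} as well.

Second, by Lemma \ref{lem-ker} of appendix \ref{ap-ker}, one has $\hh_{J'}=\widehat\kS_{J',J}[\hh_J]$ with a kernel whose theta series on $L_{\vec N}$ are of type $L_{\vec N}$. The lattice $L_{\vec N}\oplus\bigoplus_iL_{N_i}$ has finite index in $L_N$, and the sum over $\mu_i$ in \eqref{action} is the sum over its cosets in the class $\mu\in L_N^*/L_N$. Hence, if \eqref{law} holds at $J$ for all ranks below $N$, the defect in rank $N$ is the same at $J$ and $J'$.

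Now assume \eqref{law} for $\PP^2$ in ranks below $N$. By the first fact, it holds in these ranks for $Y$ at $J=D$. By the second, the defects of $Y$ in rank $N$ at $D$ and $D'$ agree. So the defects of $\PP^2$ solve \eqref{system} with $C_\nu=0$, and therefore vanish. The same two facts carry \eqref{law} to the other surfaces and polarizations. This proves Proposition \ref{prop-split}.

\section{Elliptic fibration and twining}
\label{sec-ell}

Let $S_1$ be a del Pezzo surface of degree one over $\Bbbk$, and $X$ its blow-up at the base point of $|-K|$. It has a fibration $\pi:X\to\PP^1$ with geometrically integral fibers of class $f=-K_X$, and the exceptional curve $E$ is a section. The generic fiber is a smooth elliptic curve.\footnote{In characteristic 2 or 3 the fibration cannot be quasi-elliptic. Over $\bar\Bbbk$ its group of sections is $f^\perp/\Z f\cong\Z^8$, whereas for a cuspidal generic fiber this group is torsion.}

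\subsection{Sheaves stable on the generic fiber}

Let $\gamma=(N,\mu,s)$ be a charge on $X$ such that $d=\mu\cdot f$ is coprime to $N$. Take $J=J_0+tf$ with $J_0$ ample and $t$ sufficiently large, depending on $\gamma$. Then a torsion free sheaf of charge $\gamma$ is semi-stable if and only if it is stable on the generic fiber \cite[\S5.3]{HL}. The proof uses only the Hodge index theorem and the Bogomolov inequality, which holds here by appendix \ref{ap-wc}. We denote $I_J(\gamma)$ for such $J$ by $I_f(\gamma)$, and put $n(\gamma)=\frac12(1-\chi(\gamma,\gamma))$. These sheaves are simple and have $\Ext^2(F,F)=0$, so $I_f(\gamma)=0$ if $n(\gamma)<0$.

The moduli space is known to be birational to a Hilbert scheme \cite{Br,Y2}. We need the equality of the numbers of points over $\Bbbk$, for non-split $X$.

\begin{prop}\label{prop-FM}
If $\gcd(N,d)=1$ and $n=n(\gamma)\ge0$, then
$I_f(\gamma)=\dfrac{y^{-2n}\,|\Hilb^n(X)(\Bbbk)|}{y-y^{-1}}$.
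\end{prop}

\begin{proof}
For $N=1$ the sheaves are ideal sheaves twisted by a line bundle, and the claim is clear. Let $N>1$. After tensoring with a power of $\mathcal O(E)$, we may assume that $0<d<N$.

Let $\Phi$ be the relative Fourier-Mukai transform, whose kernel is the ideal of the diagonal in $X\times_{\PP^1}X$ twisted by $\mathcal O(E)\boxtimes\mathcal O(E)$. It is defined over $\Bbbk$ and is an autoequivalence of $D^b(X)$; see \cite{Br}, and \cite{HLS} for arbitrary characteristic. On the generic fiber it is an equivalence between stable bundles of rank and degree $(N,d)$ and $(d,-N)$. It acts on charges preserving the Euler form, and hence $n(\gamma)$. By induction on $N$, it is enough to show that $I_f(\gamma)=I_f(\Phi\gamma)$.

Both $\Phi$ and $\Psi=\Phi^{-1}[-1]$ send sheaves to complexes in degrees $0$ and $1$. Let $\cA_i$ and $\cA'_i$ be the classes of sheaves whose transform under $\Phi$ and $\Psi$, respectively, is concentrated in degree $i$. Then $(\cA_0,\cA_1)$ and $(\cA'_0,\cA'_1)$ are torsion pairs, and $\Phi$ identifies $\cA_0$ with $\cA'_1$ \cite[\S6]{Br}. Let $\cT_i\subset\cA_i$ and $\cT'_i\subset\cA'_i$ consist of the sheaves supported on finitely many fibers.

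Consider the class $\cD$ of coherent sheaves $F$ with $\Hom(\cT_0,F)=0$ whose restriction to the generic fiber is a stable bundle of rank $N$ and degree $d$. We describe it in two ways.
\begin{itemize}
\item The condition $\Hom(\cT_0,F)=0$ means that the torsion of $F$ lies in $\cT_1$. So $\cD$ consists of the extensions $0\to T\to F\to G\to0$ with $T\in\cT_1$ and $G$ torsion free, generically stable of type $(N,d)$. Here $\Ext^2(G,T)=\Hom(T,G\otimes K_X)^*=0$.
\item The restriction of $F$ to the generic fiber transforms in degree $0$, so the $\cA_1$-quotient of $F$ is supported on fibers. So $\cD$ also consists of the extensions $0\to P\to F\to T\to0$ with $P\in\cD\cap\cA_0$ and $T\in\cT_1$. Here $\Ext^2(T,P)=\Hom(P,T)^*=0$, since $T\otimes K_X\cong T$.
\end{itemize}
In both cases the subsheaf is uniquely determined by $F$.

For $P\in\cA_0$, the condition $\Hom(\cT_0,P)=0$ is equivalent to $\Hom(\cT'_1,\Phi P)=0$. As $\cA'_1$ is closed under subsheaves, this says that $\Phi P$ has no subsheaf supported on fibers. Conversely, a torsion free sheaf which is generically stable of type $(d,-N)$ lies in $\cA'_1$, because its $\cA'_0$-subsheaf vanishes on the generic fiber. Thus $\Phi$ identifies $\cD\cap\cA_0$ with the class of these torsion free sheaves.

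A non-zero $T\in\cT_1$ has charge $\delta=(0,rf,s')$. Since $c_1(\Phi T[1])=-s'f$ is effective or zero, we have $s'\le0$, and hence $r\ge1$. The same holds for all subsheaves of $T$. So the sheaves in $\cT_1$ of charge $\delta$ form a bounded family \cite{Lan}, and $a(\delta)=\sum_T|\Aut T|^{-1}$ is finite. Riemann-Roch gives $\langle\gamma,\delta\rangle=0$, $\chi(\delta,\delta)=0$ and
\begin{equation}
n(\gamma-\delta)=n(\gamma)+Ns'-rd<n(\gamma).
\label{drop}
\end{equation}
If $\Ext^2(F_2,F_1)=0$, the extensions of $F_2$ by $F_1$ are counted with weight $y^{-2\chi(F_2,F_1)}$. Counting the sheaves of charge $\gamma$ in $\cD$ in the two ways, we obtain
\[
\sum_\delta a(\delta)\,I_f(\gamma-\delta)=\sum_\delta a(\delta)\,I_f\bigl(\Phi(\gamma-\delta)\bigr).
\]
Both sums are finite by \eqref{drop}, and $a(0)=1$. Induction on $n(\gamma)$ gives $I_f(\gamma)=I_f(\Phi\gamma)$.
\end{proof}

\subsection{Proof of the twining formula}

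For a family $H$ labelled by $\Lambda$, define a family labelled by $c\in\Lambda/Q$:
\begin{equation}
(\cP H)_{N,c}=\sum_{\nu\in c}\e(\xi\cdot\nu)\,q^{-\nu_\perp^2/2N}\,H_{N,\nu}.
\end{equation}
We identify $c$ with $\nu_\parallel$, so that $\Lambda^w\subset\Lambda/Q$, and extend $H^S$ by zero to $\Lambda/Q$. The theorem states that $\cP H^0_J=H^S_J$.

Suppose that a kernel $\kA$ depends only on $x_\parallel$, as is the case for $\kS_{J',J}$, $\mathsf{Log}_J$ and $\kR_J$. Since $K$ is invariant, $(p,x)=(p,x_\parallel)$. Moreover, for $\nu=\sum\nu_i$,
\[
\frac12(x,x)-\frac{\nu_\perp^2}{2N}=\frac12(x_\parallel,x_\parallel)-\sum_i\frac{\nu_{i\perp}^2}{2N_i}\,.
\]
Therefore
\begin{equation}
\cP\,\kA[H]=\kA[\cP H],
\label{commute}
\end{equation}
where on the right the sum in \eqref{action} runs over $\Lambda/Q$. This reduces the statement for $h$ to that for $H$. It also shows that $\cP H^0$ obeys the same wall-crossing formula as $H^S$. It obeys the same blow-up formula too, because exceptional classes of rational points are orthogonal to $Q$.

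Assume first that $S$ has $K^2-1$ rational points in general position. Blowing them up gives a surface $S_1$ as above. By \eqref{bl}, it suffices to prove that $Z_{N,c,J}=(\cP H^0_J-H^X_J)_{N,c}$ vanishes on $X$. We use induction on $N$. If $Z$ vanishes in lower ranks, then \eqref{wc} shows that $Z_{N,c,J}$ does not depend on $J$.

Let $c\cdot f$ be coprime to $N$. A given power of $q$ in $Z_{N,c,J}$ corresponds to a fixed $s$, and only finitely many $\nu\in c$ have $\Delta\ge0$ for this $s$. We can therefore choose $J$ so that $I_J=I_f$ for all of them. Since $n(N,\nu,s)=n_0+\frac12\nu_\perp^2$ with $n_0$ independent of $\nu\in c$, Proposition \ref{prop-FM} identifies our coefficient with the coefficient of $q^{n_0-1/2}$ in
\[
\sum_{\nu\in c}\e(\xi\cdot\nu)\,q^{-\nu_\perp^2/2}\,H^0_1-\one[c\in\Lambda^w]\,H^X_1 .
\]
Here the proposition is applied both to $X$ and to its split form. For the latter it holds for infinitely many $y$, and hence identically. The vectors $\nu_\perp$ fill a coset in $Q^*/Q$, which is zero exactly when $c\in\Lambda^w$. So the last expression vanishes by \eqref{H1} and \eqref{xi}.

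For arbitrary $c$, choose $\ell$ such that $(c+\ell E)\cdot f$ is coprime to $N$, and take $J$ pulled back from $S_1$. By \eqref{bl}, $Z_{N,c,J}$ equals $Z_{N,c+\ell E,J}$ times a ratio of blow-up functions, so it vanishes as well. This completes the induction.

It remains to treat fields which are too small to contain the required points. Let $\Bbbk_j$ be the extension of $\Bbbk$ of degree $1+j\,{\rm ord}(w)$, whose Frobenius still acts by $w$. Tuples in general position form a non-empty open subset of a power of $S$. By the Lang-Weil estimate, the theorem holds over $\Bbbk_j$ for all large $j$. The stack of semi-stable sheaves of a given charge is a quotient of a scheme of finite type by a general linear group. By the Lefschetz trace formula and Proposition \ref{prop-split}, each coefficient of $\cP H^0_J-H^S_J$ over $\Bbbk_j$ takes the form $\sum_ia_i\lambda_i^j$ after clearing denominators, with finitely many $\lambda_i\ne0$. Such a sum which vanishes for all large $j$ also vanishes for $j=0$. This proves Theorem \ref{th-twine}.

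Since the theorem holds over all $\Bbbk_j$, the vanishing of $(\cP H^0_J)_{N,c}$ for $c\notin\Lambda^w$ is an identity in $y$. So is the independence of $\cP H^0_J$ of the choice of the solution $\xi$.

\subsection{Proof of modularity}

Equation \eqref{commute} for $\kR_J$ gives $\hh^S_J=\cP\hh^0_J$, which is \eqref{mainhat}. Let us promote $\xi$ to a variable $\zeta\in Q\otimes\mathbb C$:
\[
\mathcal F_c(\tau,z,\zeta)=\sum_{\nu\in c}\e(\zeta\cdot\nu)\,q^{-\nu_\perp^2/2N}\,\hh^0_{N,\nu,J}(\tau,z).
\]
This depends only on the class of $c$ in the finite group $\Lambda/(Q+N\Lambda^w)$. For $v,v'\in Q$, the shift $\nu\to\nu+Nv$ gives
\begin{equation}
\mathcal F_c(\tau,z,\zeta+v\tau+v')=q^{Nv^2/2}\,\e(N\zeta\cdot v)\,\mathcal F_c(\tau,z,\zeta).
\label{Fell}
\end{equation}
Under $z\to z+\tau$ it transforms as in \eqref{law}. Since $\nu^2\equiv K\cdot\nu$ mod 2, we also have
\begin{equation}
\mathcal F_c(\tau+1,z,\zeta)=\e\bigl(\tfrac{c^2}{2N}-\tfrac{K\cdot c}2-\tfrac{N(b+2)}{24}\bigr)\,\mathcal F_c(\tau,z,\zeta).
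\label{FT}
\end{equation}
For the inversion we insert \eqref{law} and apply Poisson summation over $Q$. As $\Lambda$ is unimodular, $\lambda\mapsto\lambda_\perp$ identifies $\Lambda/\Lambda^w$ with $Q^*$. For fixed $\nu'$, and with $\nu''=\nu'+N\lambda$, we get
\[
\sum_{\nu\in c}\e\Bigl(\frac{\nu_\perp^2}{2N\tau}+\frac{\zeta\cdot\nu}\tau-\frac{\nu\cdot\nu'}N\Bigr)
=\frac{(-\I N\tau)^{\frac{b-b_w}2}}{|Q^*/Q|^{1/2}}\sum_{\lambda\in\Lambda/\Lambda^w}
\e\Bigl(\zeta\cdot\nu''-\frac{c\cdot\nu''}N-\frac{N\zeta^2}{2\tau}\Bigr)\,q^{-\frac{(\nu''_\perp)^2}{2N}}.
\]
As $\nu'$ and $\lambda$ vary, $\nu''$ runs over $\Lambda/N\Lambda^w$. Hence
\begin{equation}
\mathcal F_c\Bigl(-\frac1\tau,\frac z\tau,\frac\zeta\tau\Bigr)=\frac{\I(-1)^{N-1}\,\e\bigl(\frac{2m_Nz^2-N\zeta^2}{2\tau}\bigr)}{(-\I N\tau)^{b_w/2}\,|Q^*/Q|^{1/2}}
\sum_{c'\in\Lambda/(Q+N\Lambda^w)}\e\Bigl(-\frac{c\cdot c'}N\Bigr)\mathcal F_{c'}(\tau,z,\zeta).
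\label{FS}
\end{equation}
Thus the vector $\mathcal F$ is a Jacobi form in $(z,\zeta)$ of weight $-b_w/2$ for $SL(2,\Z)$. Let $U$ be its multiplier system.

Take $g=\left(\begin{smallmatrix}*&*\\r&d\end{smallmatrix}\right)\in\Gamma_0(M)$ and set $\zeta=(r\tau+d)\xi$. Since $r\xi\in Q$, equation \eqref{Fell} gives
\begin{equation}
\mathcal F\Bigl(g\tau,\frac z{r\tau+d},\xi\Bigr)=(r\tau+d)^{-\frac{b_w}2}\,\e\Bigl(\frac{m_Nrz^2}{r\tau+d}+\frac{Nrd\,\xi^2}2\Bigr)\,U(g)\,\mathcal F(\tau,z,d\xi).
\label{G0}
\end{equation}
The phases in \eqref{xi} are $M$-th roots of unity, and its right-hand side has rational coefficients. As $d$ is coprime to $M$, Galois conjugation shows that $d\xi$ is another solution of \eqref{xi}. Therefore $\mathcal F(\tau,z,d\xi)$ and $\mathcal F(\tau,z,\xi)$ are both equal to $\hh^S_J$ extended by zero. This proves Theorem \ref{th-mod}.

\section{Monodromy of the moduli spaces}
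\label{sec-mon}

Consider a smooth family of complex del Pezzo surfaces over a smooth connected variety. Let $J$ be an integral ample class and $\gamma=(N,\mu,s)$ a charge, both invariant under monodromy. Assume that $\gcd(N,J\cdot\mu,\chi(\mathcal O,\gamma))=1$. Then Gieseker semi-stable sheaves are stable, and their moduli spaces $\cM_\gamma$ form a smooth projective family. They have no odd cohomology \cite{Mar}. We write $\gamma+v=(N,\mu+v,s)$.

\begin{cor}\label{cor-mon}
If a monodromy transformation $g$ acts on $\Lambda$ by $w$, then
\begin{equation}
\boxed{\;\tr\bigl(g\,|\,H^i(\cM_\gamma,\mathbb Q)\bigr)=\sum_{v\in Q}\e(\xi\cdot v)\,b_{i+v^2}(\cM_{\gamma+v})\;}
\label{trace}
\end{equation}
\end{cor}

\begin{proof}
Harder-Narasimhan filtrations express $I_J(\gamma)$ as a finite sum of products of Gieseker semi-stable counts. The coefficients depend only on $N_i$, $J\cdot\mu_i$, $K\cdot\mu_i$ and $s_i$. So, by induction on the rank, the Gieseker counts satisfy Theorem \ref{th-twine} too. All charges $\gamma+v$ obey the coprimality condition, and $\dim\cM_{\gamma+v}=\dim\cM_\gamma+v^2$. Hence $|\cM_\gamma(\Bbbk)|=\sum_it_i(w)\,y^i$, where $t_i(w)$ is the right-hand side of \eqref{trace}.

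Spread the family out over a finitely generated ring, and apply this at a closed point of the base to all the fields $\Bbbk_j$. Separating Frobenius eigenvalues by their absolute values, we find that Frobenius has trace $t_{2l}(w)$ on the Tate twist $H^{2l}(l)$. By the Chebotarev density theorem the same holds for every element of the fundamental group, and in particular for the geometric ones.
\end{proof}

Suppose that $J$ and $\mu$ are proportional to $K$. Then $v\mapsto b_{i+v^2}(\cM_{\gamma+v})$ is a $W$-invariant function on the root lattice, so it gives the weight multiplicities of a virtual representation of the group of type $E_m$. The trace of $w$ on its zero weight space can be computed as in appendix \ref{ap-xi}, and the result is \eqref{trace}. Thus $H^i(\cM_\gamma)$ has the character of this zero weight space.

\subsubsection*{Example: the non-split quadric}

Here $w$ exchanges the two rulings $f_1,f_2$, so that $Q=\Z\alpha$ with $\alpha=f_1-f_2$, and $\xi=\alpha/4$. Theorem \ref{th-twine} becomes
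\[
H^S_{N,\mu}=\sum_{k\in\Z}(-1)^kq^{k^2/N}H^0_{N,\mu+k\alpha}.
\]
For $\gamma=(2,f_1+f_2,0)$ and $J=-K$, the only semi-stable sheaf is the form of $\mathcal O(f_1)\oplus\mathcal O(f_2)$ with $y^4-1$ automorphisms. On the split side, this sum and the two bundles $\mathcal O(f_i)^{\oplus2}$ contribute. The formula reduces to the correct identity
\[
\frac{y^2}{y^4-1}=\frac{y^2}{(y^2-1)^2}-\frac{2y^4}{(y^4-1)(y^4-y^2)}\,.
\]

\subsubsection*{Example: degree one, $N=2$}

Let $K^2=1$, $J=-K$ and $\gamma=(2,-K,-\frac32)$. Then $\dim\cM_{\gamma+v}=4+v^2$ for $v$ in the $E_8$ lattice $K^\perp$. Let $P_n$ be the symmetrized Poincar\'e polynomial of $\Hilb^n(X)$, so that
\[
P_1=y^2+10+y^{-2},\qquad P_2=y^4+11y^2+66+11y^{-2}+y^{-4}.
\]
Proposition \ref{prop-FM}, \eqref{wc} and \eqref{bl} give
\begin{multline*}
q\,(y-y^{-1})\,B_{2,0}\,H^0_{2,v-K}=\sum_{n\equiv v^2/2\ (2)}P_n\,q^{\frac{2n+3}4}\\
-\Bigl(\sum_nP_nq^n\Bigr)^2\sum_{u\in v+2K^\perp}q^{-\frac{u^2}4}
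\sum_{\substack{l>k>0\\ k\text{ odd},\ l\text{ even}}}\frac{y^{l-k}-y^{k-l}}{y-y^{-1}}\,q^{\frac{l^2-k^2}4}.
\end{multline*}
For $v^2=0,-2,-4$ the leading coefficients are $P_2-2P_1-1$, $P_1-2$ and $1$. So the even Betti numbers of $\cM_{\gamma+v}$ are $(1,9,45,9,1)$, $(1,8,1)$ and $(1)$. The first list agrees with the known Betti numbers of the Fano fourfold $\cM_\gamma$ \cite{CCF}.

Let $t$ and $\sigma$ be the traces of $w$ on $K^\perp$ and on its symmetric square. By \eqref{xi}, the sums of $\e(\xi\cdot v)$ over $v^2=-2$ and $v^2=-4$ equal $t-8$ and $\sigma-7t+20$. Then \eqref{trace} gives
\[
\tr(g|H^2)=t+1,\qquad \tr(g|H^4)=\sigma+t+1 .
\]
These are the characters of the zero weight spaces of the $E_8$ representations $\mathbf{248}+\mathbf 1$ and $\mathbf{3875}+\mathbf{248}+\mathbf 1+\mathbf 1$. For the Bertini involution, the traces on the even cohomology are $(1,-7,29,-7,1)$.

\section{Conclusions}
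\label{sec-concl}

We extended the rank $N$ generating functions of \cite{A2} and their completions from Betti numbers to traces of arbitrary elements of the Weyl group. The twined functions are given by \eqref{main}. Their completions \eqref{mainhat} are Jacobi forms for $\Gamma_0(M)$, and the monodromy characters are given by \eqref{trace}. No invariant ruling is needed, so the results include all del Pezzo surfaces of Picard rank one.

We leave several questions open. Theorems \ref{th-twine} and \ref{th-mod} hold for all charges, but their cohomological interpretation was proved only in the coprime case. In general it should involve intersection cohomology. We have not shown that the virtual $E_m$ representations of section \ref{sec-mon} are genuine, although the constructions of \cite{Nak,Y3} suggest that they are. Finally, minimal conic bundles with $K^2\le0$ are not covered by our argument.

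\appendix

\section{The theta identity}
\label{ap-xi}

The following argument is the comparison of gradings underlying \cite{KP}. The pointwise stabilizer of $\Lambda^w$ in $W$ is a parabolic subgroup containing $w$, so its roots span $Q\otimes\mathbb Q$. They generate $Q$, because a parabolic root sublattice is primitive in the root lattice of $W$, which is primitive in $\Lambda$. Let $G$ be the simply connected complex group with root lattice $Q$. Choose a lift $\dot w$ of $w$ of finite order in the normalizer of the maximal torus. It is conjugate to an element of the torus, which acts on the weight $v$ by $\e(\xi\cdot v)$ for some $\xi\in Q\otimes\mathbb Q$. We claim that this $\xi$ solves \eqref{xi}.

By the Frenkel-Kac construction \cite{FK}, the level one integrable modules of the affine algebra of $G$ are
\[
\bigoplus_{v\in c}e^v\otimes{\rm Sym}\Bigl(\bigoplus_{n>0}Q_{\mathbb C}\,t^{-n}\Bigr),\qquad c\in Q^*/Q,
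\]
graded by $-v^2/2$ plus the oscillator number. The graded trace of the torus element is
\[
\sum_{v\in c}\e(\xi\cdot v)\,q^{-v^2/2}\prod_{n\ge1}(1-q^n)^{b_w-b}.
\]
The element $\dot w$ permutes the weight spaces by $w$, which fixes no non-zero $v$. The zero weight space occurs only for $c=0$, and is generated from the $G$-invariant vacuum by the oscillators. Hence the trace of $\dot w$ is $\delta_{c,0}\prod_n\det(1-q^nw|Q)^{-1}$. Equating the two traces gives \eqref{xi}.

With this choice, $M$ is the order of $\dot w$. For a Coxeter element, $\xi$ is the Weyl vector $\rho$ divided by the Coxeter number \cite{Kos}. In particular, a power of the $E_8$ Coxeter element of order $m>1$ has $\xi=\rho/m$ and $M=m$.

\section{Kernels and their theta series}
\label{ap-ker}

Call a kernel \emph{admissible} if $|\kA(x)|\,e^{-\pi\tau_2(x,x)}\le Ce^{-\epsilon|x|^2}$ for a Euclidean norm, locally uniformly in $(\tau,z)$. For such kernels the sums \eqref{action} converge absolutely. By \eqref{compos}, compositions and inverses of admissible kernels are admissible.

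Summation by parts gives, for $x,x'\in V_{\vec N}$,
\[
\sum_k\bigl(J\cdot\alpha_k(x)\bigr)\bigl(J'\cdot\omega_k(x')\bigr)=\sum_iN_i(J\cdot x_i)(J'\cdot x'_i).
\]
Therefore
\begin{equation}
\prod_k\bigl(\one[J\cdot\alpha_k(x)>0]-\one[J'\cdot\omega_k(x')>0]\bigr)\ne0
\ \Longrightarrow\ \sum_iN_i(J\cdot x_i)(J'\cdot x'_i)\le0.
\label{abel}
\end{equation}
This has three consequences.
\begin{itemize}
\item For $J'=J$ and $x'=x$, it forces all $J\cdot x_i$ to vanish, and then every factor is zero. So $\kL_J$ is the inverse of $\kO_J$, and $\kS_{J'',J'}\circ\kS_{J',J}=\kS_{J'',J}$.
\item The form $R(u)=2(J\cdot u)(J'\cdot u)/(J\cdot J')-u^2$ is positive definite, since $J$ and $J'$ lie in the positive cone. On the support of $\kS_{J',J}$ we have $(x,x)\ge\sum N_iR(x_i)$. So $\kS_{J',J}$ is admissible.
\item $\kR_J(x)$ is the Gaussian average of the product in \eqref{abel} with $J'=J$ and $x'=x+\beta p+u$. Let $a$ be the length of the projection of $x$ to $V^J_{\vec N}$. The product vanishes unless the component of $-u$ along this projection is at least $a-C|\beta|$. For large $a$ this has probability at most $e^{-2\pi\tau_2(a-C|\beta|)^2}$, whereas $e^{-\pi\tau_2(x,x)}$ grows as $e^{\pi\tau_2a^2}$ and decays in the orthogonal directions. So $\kR_J$ is admissible.
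\end{itemize}

As $\tau_2\to\infty$ at fixed $z$, the last estimate shows that $\kR_J(x)\to0$ unless all $J\cdot x_i=0$. In that case the limit is $(-1)^{n-1}$ times the probability that all $J\cdot\omega_k(u)$ are positive. Almost surely this holds for exactly one cyclic reordering of the pairs $(N_i,u_i)$. For $J=-K$ the rest of the summand in \eqref{action} is symmetric, so the limit acts as $\mathsf{Log}_J$.

\begin{lemma}\label{lem-ker}
One has $\hh_{J'}=\widehat\kS_{J',J}[\hh_J]$ with $\widehat\kS_{J',J}=\widehat\kL_{J'}\circ\widehat\kO_J$. The series
\[
\sum_{x\in\lambda+L_{\vec N}}\widehat\kS_{J',J}(x)\,q^{\frac12(x,x)}\,y^{(p,x)}
\]
are of type $(L_{\vec N},p)$.
\end{lemma}

For Hirzebruch surfaces, a manifestly modular relation of this kind was found in \cite{AC}.

\begin{proof}
The Gaussian measure and the shift in \eqref{smooth} factorize under the splitting in \eqref{compos}. So smoothing respects composition, and $\widehat\kL_J^{-1}=\widehat\kO_J$. Then
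\[
\kR_{J'}\circ\kS_{J',J}\circ\kR_J^{-1}=\widehat\kL_{J'}\circ\kO_{J'}\circ\kL_{J'}\circ\kO_J\circ\kL_J\circ\widehat\kO_J=\widehat\kS_{J',J}.
\]
This proves the first claim and shows that $\widehat\kS_{J',J}$ is admissible.

Write $\widehat\kS_{J',J}(x)=\varphi(\sqrt{2\tau_2}\,(x+\beta p))$, where $\varphi$ does not depend on $\tau$ and $z$. By Vign\'eras' theorem \cite{Vig} (see \cite[\S2]{ABMP} for the version with elliptic variables), the series satisfy \eqref{type} under two conditions. The function $\psi=\varphi\,e^{-\pi(x,x)/2}$ must be Schwartz, and $(\partial^2-2\pi\,x\partial)\varphi=0$, where $\partial^2$ is the Laplacian of $(\cdot,\cdot)$ and $x\partial$ is the Euler operator.

Each term of $\widehat\kL_{J'}\circ\widehat\kO_J$ depends only on the projection to a negative definite subspace, where it is the Gaussian convolution of a bounded function homogeneous of degree zero. For such a function the differential equation is just the heat equation. This description also shows that all derivatives of $\varphi$ are bounded, so $|\nabla^k\psi|\le C_ke^{A|x|^2}$ with $A$ independent of $k$. Admissibility gives $|\psi|\le Ce^{-\epsilon|x|^2}$. On each unit ball, the supremum norms satisfy
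\[
\|\nabla^j\psi\|\le C_{jk}\bigl(\|\psi\|^{1-j/k}\|\nabla^k\psi\|^{j/k}+\|\psi\|\bigr).
\]
Taking $k$ large, we see that every derivative of $\psi$ has Gaussian decay.
\end{proof}

\section{Wall-crossing and blow-up over a finite field}
\label{ap-wc}

We recall the arguments of \cite{Y1,Moz} to make clear that they apply to non-split surfaces. Semi-stability and Harder-Narasimhan filtrations are compatible with field extensions \cite{HL}, and semi-stable sheaves of a given charge are bounded \cite{Lan}. If $F,F'$ are semi-stable of equal slope, then $\Ext^2(F,F')=\Hom(F',F\otimes K)^*=0$ because $K\cdot J<0$. Together with $\dim{\rm End}\,F\le N^2$, this gives $\chi(\gamma,\gamma)\le N^2$. So the Bogomolov inequality $\Delta\ge0$ holds in any characteristic.

By the composition law for $\kS$, it suffices to prove \eqref{wc} for the ends of a segment with ample interior. Fix $\gamma$. By the Bogomolov inequality and the Hodge index theorem, the segment meets finitely many walls. If $J$ is close enough to $J'$, a sheaf of charge $\gamma$ is $J'$-semi-stable exactly when its Harder-Narasimhan factors for $J$ have equal $J'$-slopes \cite[\S2]{Y1}. These factors are defined over $\Bbbk$ and have no $\Ext^2$ between them. Hence $I_{J'}(\gamma)$ is the sum of $\kO_J(x)\,y^{(p,x)}\prod_iI_J(\gamma_i)$ over the decompositions with all $J'\cdot x_i=0$.

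Only finitely many decompositions can contribute to \eqref{wc} along the segment. For $J$ close to $J'$, \eqref{abel} shows that they all have $J'\cdot x_i=0$, and then $\kS_{J',J}=\kO_J$. So \eqref{wc} holds in charge $\gamma$ for nearby points. By the composition law and induction on the rank, the difference of its two sides is locally constant in $J'$. It vanishes at $J'=J$, and hence everywhere.

For \eqref{bl}, note that the semi-stability of a sheaf on $\check S$ or $S$ depends only on the vector bundle $F$ on $S$ with which it agrees outside finitely many points of $S$. Both generating functions are thus sums over semi-stable $F$, weighted by $1/|\Aut F|$, of the count of such modifications of $F$. This count is a product over the closed points of $S$, and each factor depends only on the completed local ring. Only the factor at the blown-up point differs between $\check S$ and $S$, and there the ring is $\Bbbk[[u_1,u_2]]$. The ratio is therefore the same as for a split surface, where it is $B_{N,\ell}$ \cite{Y1,Moz}.

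\end{document}
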